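\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\So}{\mathcal S}
\newcommand{\Lft}{(13\text{-}2)}
\newcommand{\Rgt}{(2\text{-}31)}
\newcommand{\PP}{\mathbb P}
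\newcommand{\EE}{\mathbb E}

\title[Vincular statistics on Dumont permutations]{Vincular Statistics on
2143- and 3421-Avoiding Dumont Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Burstein and Jones that the number of
occurrences of $2\text{-}31$ in $2143$-avoiding Dumont permutations is
stochastically dominated by the number of occurrences of $13\text{-}2$ in
$3421$-avoiding Dumont permutations, and we determine all cases of
equality. The domination holds letter by letter and for arbitrary sets of
descent tops and ascent tops. We also encode both Dumont classes by walks
in a quadrant and find the limit laws of the two statistics, which are
log-concave area functionals of a Brownian excursion. It follows that the
two distributions on permutations of length $2n$ cross at a value of
order $n^{3/2}$. This disproves the accompanying prediction of a single
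crossing near $2n-5$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Av_n(\tau)$ be the set of permutations of $[n]$ that have no
subsequence in the same relative order as $\tau$. The sets of
\emph{descent tops} and \emph{ascent tops} of $\pi=\pi_1\cdots\pi_n$ are
\[
 \DT(\pi)=\{\pi_i:\pi_i>\pi_{i+1}\},\qquad
 \AT(\pi)=\{\pi_{i+1}:\pi_i<\pi_{i+1}\}.
\]
For a letter $v=\pi_j$, put
\[
 l_v(\pi)=\#\{i<j:\pi_i<v<\pi_{i+1}\},\qquad
 r_v(\pi)=\#\{i>j:\pi_i>v>\pi_{i+1}\}.
\]
The numbers of occurrences of the vincular patterns $13\text{-}2$ and
$2\text{-}31$ are then
\[
 \Lft\pi=\sum_v l_v(\pi),\qquad \Rgt\pi=\sum_v r_v(\pi).
\]

A permutation of $[2n]$ with descent-top set $\{2,4,\ldots,2n\}$ is a
\emph{Dumont permutation} (of the first kind)~\cite{Dumont}. We denote
the set of those avoiding $\tau$ by $D_{2n}(\tau)$. Burstein and
Jones~\cite[Section~5.1]{BJ} introduced the numbers
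\[
 a_{n,k}=\#\{\sigma\in D_{2n}(2143):\Rgt\sigma=k\},\qquad
 b_{n,k}=\#\{\rho\in D_{2n}(3421):\Lft\rho=k\}.
\]
They conjectured that the two classes have the same size and, more
strongly, that
\begin{equation}\label{eq:BJ}
 \sum_{k=0}^m a_{n,k}\ \ge\ \sum_{k=0}^m b_{n,k}
 \qquad\text{for all }n,m\ge0,
\end{equation}
with equality at $m=\binom n2$. They further predicted that both
sequences are unimodal, that they agree in their tails, and that between
the tails $a_{n,k}-b_{n,k}$ is first positive and then negative, with
the switch at approximately $k=2n-5$.

The equality of the sizes, together with Burstein's extension of it to
all descent-top sets~\cite{Burstein}, was proved by Dong, Liu, and
Zhao~\cite{DLZ}. Zhang and Zhao~\cite{ZZ} independently gave a bijection
that preserves ascent tops as well. Neither paper treats the vincular
statistics. Our first result compares these statistics one letter at a
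time.

\begin{theorem}\label{thm:main}
For every $n\ge0$, there is a bijection
$\Phi:\Av_n(2143)\to\Av_n(3421)$ that preserves $\DT$ and $\AT$ and
satisfies
\begin{equation}\label{eq:main}
 r_v(\sigma)\le l_v(\Phi(\sigma))
 \qquad\text{for all }\sigma\in\Av_n(2143)\text{ and }v\in[n].
\end{equation}
\end{theorem}

Summing over $v$ gives \eqref{eq:BJ}. We can also say exactly how long
the equal tails are.

\begin{theorem}\label{thm:strict}
Inequality \eqref{eq:BJ} holds for all $n,m\ge0$. It is strict if and
only if
\[
 n\ge5\qquad\text{and}\qquad 2\le m\le\binom n2-4.
\]
In particular, $a_{n,k}=b_{n,k}$ for $k\le1$ and for $k\ge\binom n2-2$.
\end{theorem}

The map $\Phi$ applies a tree involution $\T$ and then sorts the entries
that play the role of $1$ in an occurrence of $231$.

\begin{example}\label{ex:preview}
One of the shortest Dumont permutations for which \eqref{eq:main} is
strict at some letter is the first word in
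\[
 3\,10\,5\,8\,6\,4\,2\,1\,7\,9
 \ \xrightarrow{\ \T\ }\
 6\,4\,2\,1\,7\,8\,\mathbf5\,9\,10\,\mathbf3
 \ \xrightarrow{\text{sort}}\
 6\,4\,2\,1\,7\,8\,\mathbf3\,9\,10\,\mathbf5 .
\]
It has $r_3=r_5=1$, while its image has $l_3=1$ and $l_5=2$. The other
terms of \eqref{eq:main} vanish.
\end{example}

For large $n$, the gap between the statistics is of the same order as
the statistics themselves. Let $X_n$ be the value of $\Rgt$ on a uniform
element of $D_{2n}(2143)$, and let $Y_n$ be the value of $\Lft$ on a
uniform element of $D_{2n}(3421)$.

\begin{theorem}\label{thm:limit}
Let $(e_1,e_2)$ be the Brownian excursion in the positive quadrant and
$p\approx0.624$ the constant defined in Section~\ref{sec:tilt}. Then, in
distribution,
\[
 \frac{X_n}{n^{3/2}}\longrightarrow\int_0^1 2e_1(t)\,dt,
 \qquad
 \frac{Y_n}{n^{3/2}}\longrightarrow
 \int_0^1\bigl(2e_1(t)+p\,e_2(t)\bigr)\,dt.
\]
Both limit laws are log-concave, and hence unimodal.
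\end{theorem}

This rules out a single switch near $2n-5$.

\begin{corollary}\label{cor:switch}
There are constants $0<c<C$ such that, for every sufficiently large $n$,
some integers $k<k'$ in $[cn^{3/2},Cn^{3/2}]$ satisfy $a_{n,k}>b_{n,k}$
and $a_{n,k'}<b_{n,k'}$.
\end{corollary}

Two of the further predictions of Burstein and Jones remain open. We
prove unimodality only for the limit laws, and we do not show that
$a_{n,k}-b_{n,k}$ changes sign only once.

The proof of Theorem~\ref{thm:main} takes from~\cite{DLZ} the involution
$\T$, the threshold function, and the method of finding two normal forms
in each class of an equivalence relation. From~\cite{ZZ} it takes a
description of the avoiders by components and the device of moving whole
blocks. The use of two extreme fillings of a Ferrers region is older;
see Babson and West~\cite{BW}. The new content of Theorem~\ref{thm:main}
is inequality~\eqref{eq:main}. We construct the bijection in full, in a
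form from which that inequality can be read off.

Section~\ref{sec:components} introduces components and blocks, and
Section~\ref{sec:normal} proves Theorem~\ref{thm:main}. In
Section~\ref{sec:histories}, we describe both classes by histories and
prove Theorem~\ref{thm:strict}. Section~\ref{sec:limit} turns the
histories into walks and proves Theorem~\ref{thm:limit}.
Section~\ref{sec:consequences} contains the proof of
Corollary~\ref{cor:switch} and some companion inequalities.

\section{Components and blocks}\label{sec:components}

Words have distinct positive integers as letters, and a \emph{factor} is
a consecutive subword. For words $A$ and $B$, we write $A<B$ if every
letter of $A$ is smaller than every letter of $B$.

\subsection{Components and vincular patterns}

The \emph{$v$-components} of a word are its maximal nonempty factors
with all letters at most $v$. For a permutation $\pi$, let $h_v$ be the
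number of $v$-components and let $K_v$ be the one containing $v$.

\begin{lemma}\label{lem:count}
There are $l_v$ components to the left of $K_v$ and $r_v$ components to
its right. Moreover,
\begin{equation}\label{eq:height}
 l_v+r_v+1=h_v=v-|\DT(\pi)\cap[v]|-|\AT(\pi)\cap[v]|.
\end{equation}
\end{lemma}

\begin{proof}
The ascents counted by $l_v$ mark the right ends of the components to
the left of $K_v$. The descents counted by $r_v$ mark the left ends of
those to its right. Finally, $h_v$ is $v$ minus the number of adjacent
pairs whose larger letter is at most $v$.
\end{proof}

\subsection{Reversing the components}

Let $\T$ fix the empty word. If $M$ is the largest letter of $AMB$, put
\[
 \T(AMB)=
 \begin{cases}
 \T(B)\,M\,\T(A),&\text{if $A$ and $B$ are both nonempty},\\
 \T(A)\,M\,\T(B),&\text{otherwise}.
 \end{cases}
\]
This is the Cartesian-tree involution of~\cite{DLZ}, which extends a map
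of Burstein~\cite{Burstein}. By induction, $\T^2$ is the identity and
$\T$ fixes every increasing word.

\begin{lemma}\label{lem:T}
If the $v$-components of $\pi$ are $C_1,\ldots,C_h$ from left to right,
then those of $\T(\pi)$ are $\T(C_h),\ldots,\T(C_1)$. Consequently, $\T$
interchanges $l_v$ and $r_v$ and preserves $\DT$ and $\AT$.
\end{lemma}

\begin{proof}
Write $\pi=AMB$ as above. The first assertion is trivial if $v\ge M$.
If $v<M$, the components of $\pi$ are those of $A$ followed by those of
$B$. The components of $\T(\pi)$ are those of $\T(B)$ followed by those
of $\T(A)$, also when $A$ or $B$ is empty. Induction now applies, and
Lemma~\ref{lem:count} gives the statement about $l_v$ and $r_v$.

The letter $v$ is a descent top exactly when it is not last in $K_v$,
and an ascent top exactly when it is not first. Since $v=\max K_v$,
both properties are unchanged when $K_v$ is replaced by $\T(K_v)$.
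\end{proof}

We may therefore compare the single statistic $l_v$ on the two sets
\[
 \G=\T\bigl(\Av_n(2143)\bigr),\qquad \So=\Av_n(3421),
\]
whose dependence on the length we suppress. The next lemma is a form of
the avoidance criterion in~\cite[Section~2]{ZZ}.

\begin{lemma}[Component criterion]\label{lem:criterion}
For a letter $v$ of $\pi$, let $C_1,\ldots,C_r$ be the $v$-components to
the right of $K_v$.
\begin{enumerate}
\item We have $\pi\in\So$ if and only if, for every $v$, the words $C_i$
are increasing and $C_1<\cdots<C_r$.
\item We have $\pi\in\G$ if and only if, for every $v$, the words $C_i$
are increasing and $C_1>\cdots>C_r$.
\end{enumerate}
In particular, a member of $\G\cup\So$ lies in both sets if and only if
$r_v\le1$ for all $v$.
\end{lemma}

\begin{proof}
The word $C_1\cdots C_r$ consists of the letters below $v$ that follow
$v$ and are separated from it by a larger letter. Thus $v$ is the $3$ of
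some $3421$ exactly when this word is not increasing. In the same way,
Lemma~\ref{lem:T} shows that $v$ is the $3$ of some $2143$ in $\T(\pi)$
exactly when $\T(C_r)\cdots\T(C_1)$ is not increasing. Since $\T(C_i)$
is increasing if and only if $C_i$ is, this proves (ii).
\end{proof}

\subsection{Low entries and blocks}

As in~\cite{DLZ}, the \emph{threshold} at position $q$ is
\[
 F(q)=\max\{\pi_i:i<j<q,\ \pi_i<\pi_j\},
\]
where an empty maximum is $0$. It is weakly increasing in $q$ and is
never equal to $\pi_q$.

\begin{definition}
The entry $\pi_q$ is \emph{low} if $\pi_q<F(q)$ and \emph{high}
otherwise. A \emph{block} is a maximal nonempty factor of low entries.
The \emph{skeleton} of $\pi$ is obtained by replacing each block by an
empty \emph{slot}.
\end{definition}

The low entries are precisely those that lie, for some $v$, in a
$v$-component to the right of $K_v$.

\begin{lemma}[Refilling the slots]\label{lem:refill}
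Let $B_1,\ldots,B_m$ be the blocks of $\pi$ from left to right.
\begin{enumerate}
\item The threshold has a constant value $F_j$ on $B_j$, and this value
is determined by the skeleton.
\item Every entry adjacent to $B_j$ exceeds $F_j$. Hence $B_j$ is an
$F_j$-component to the right of $K_{F_j}$.
\item Redistribute the low entries so that slot $j$ receives a nonempty
word with letters below $F_j$, for each $j$. Then these words are the
blocks of the new permutation, and the skeleton is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\pi_i<\pi_j$ attains the maximum defining $F(q)$. If
either entry were low, then $F(q)\ge F(j)>\pi_i$, which is impossible.
Thus the threshold can be computed from the high entries alone, and (i)
follows.

The right neighbor of $B_j$, if it exists, is high and has threshold at
least $F_j$. Let $\pi_q$ be the left neighbor. It is high, so
$F(q)<\pi_q$, and every increasing pair ending at position $q$ begins
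with a letter below $\pi_q$. Hence $F_j=F(q+1)<\pi_q$. The block is
preceded by the letter $F_j$ and then by a larger letter, which
completes (ii).

For (iii), let $F^*(q)$ be the threshold in the new permutation computed
from the skeleton entries alone. An increasing pair before position $q$
that uses a redistributed entry has its smaller letter below $F^*(q)$.
So $F^*$ is the true threshold, and every letter keeps its status as low
or high.
\end{proof}

\section{Two normal forms and the monotone bijection}\label{sec:normal}

\subsection{The equivalence classes}

Let $\mathcal N$ be the set of permutations of $[n]$ whose blocks are
increasing. These are the $3\text{-}4\text{-}21$-avoiders of~\cite{DLZ}.
Lemmas~\ref{lem:criterion} and~\ref{lem:refill}(ii) give
$\G\cup\So\subseteq\mathcal N$.

Call two members of $\mathcal N$ \emph{equivalent} if they have the same
skeleton and the same set of block minima. Fix an equivalence class.
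Let $\Lambda$ be its set of low entries, let $\mu_1<\cdots<\mu_m$ be its
block minima, and put $\mu_{m+1}=\infty$. By Lemma~\ref{lem:refill}, its
members correspond to the ordered set partitions $(B_1,\ldots,B_m)$ of
$\Lambda$ with
\begin{equation}\label{eq:filling}
 \{\min B_1,\ldots,\min B_m\}=\{\mu_1,\ldots,\mu_m\},
 \qquad \max B_j<F_j\quad(1\le j\le m).
\end{equation}

\begin{lemma}\label{lem:invariants}
The sets $\DT$ and $\AT$ and the numbers $h_v$ are constant on each
class.
\end{lemma}

\begin{proof}
A high entry exceeds any adjacent block, so its membership in $\DT$ and
$\AT$ depends only on the skeleton. A low entry is never a descent top,
and it is an ascent top unless it is a block minimum. Now apply
\eqref{eq:height}.
\end{proof}

\subsection{The sorted and greedy fillings}

\begin{lemma}[Sorted normal form]\label{lem:sorted}
Each class contains exactly one member of $\So$. Its blocks are
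$B_j=\Lambda\cap[\mu_j,\mu_{j+1})$.
\end{lemma}

\begin{proof}
A permutation contains $3421$ exactly when some low entry has a smaller
entry to its right, and that smaller entry is then low as well. Thus a
member of the class avoids $3421$ if and only if $B_1\cdots B_m$ is
increasing. This forces the stated blocks.

It remains to check that $x<F_j$ whenever $x\in\Lambda$ and
$x<\mu_{j+1}$. Take any member of the class. If $x$ lies in one of its
first $j$ blocks, then $x<F_j$. Otherwise, a later block has its minimum
among $\mu_1,\ldots,\mu_j$. One of the first $j$ blocks then has minimum
at least $\mu_{j+1}$, and again $x<F_j$.
\end{proof}

\begin{lemma}[Greedy normal form]\label{lem:greedy}
Each class contains exactly one member of $\G$.
\end{lemma}

\begin{proof}
We first show that $\pi\in\mathcal N$ lies in $\G$ if and only if
\begin{equation}\label{eq:greedy}
 \text{there are no $i<j$, $x\in B_i$, and $y\in B_j$ with $x<y<F_i$.}
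\end{equation}
Such a pair $x,y$ violates Lemma~\ref{lem:criterion}(ii) at $v=F_i$.
Conversely, suppose that this criterion fails at $v$. The components to
the right of $K_v$ lie inside blocks, so they are increasing. Hence
there are letters $x<y<v$, in this order, in two different such
components. They lie in different blocks, because blocks are increasing.
If $x\in B_i$, then $v\le F_i$, so \eqref{eq:greedy} fails.

Conditions \eqref{eq:filling} and \eqref{eq:greedy} force the following
rule. For $i=1,\ldots,m$, choose the largest unused block minimum
$\mu<F_i$, and let $B_i$ consist of all unused letters of
$\Lambda\cap[\mu,F_i)$. This proves uniqueness. For existence, we show
that the rule can be carried out and that it uses all of $\Lambda$. Its
output then satisfies both conditions.

Any member of the class shows that at least $i$ block minima are below
$F_i$. Each step uses one of them, so $\mu$ exists at step $i$. Suppose
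that $x\in\Lambda$ is never used, and let $j$ be the number of indices
$i$ with $F_i<x$. Each of the last $m-j$ steps must then choose a
minimum above $x$. In any member of the class, however, the first $j$
blocks have minima below $x$, and $x$ lies in a further block, whose
minimum is at most $x$. So at most $m-j-1$ minima exceed $x$, a
contradiction.
\end{proof}

\begin{lemma}[Extremality of the sorted form]\label{lem:extremal}
Let $\rho\in\So$ be equivalent to $\pi\in\mathcal N$. Then
$l_v(\pi)\le l_v(\rho)$ for every $v$. If $\pi\ne\rho$, at least one of
these inequalities is strict.
\end{lemma}

\begin{proof}
By \eqref{eq:height} and Lemma~\ref{lem:invariants}, it suffices to
prove the reverse inequalities for $r_v$. If $v$ is low, then no smaller
letter follows it in $\rho$, and so $r_v(\rho)=0$.

Let $v$ be high. The first larger letter after $v$, if there is one, is
high, since each block is preceded by a high entry that exceeds all its
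letters. Hence the slots to the right of $K_v$ form a final segment
$J_v$ of $[m]$ that depends only on the skeleton. Every $v$-component to
the right of $K_v$ lies inside a block. An increasing block contains one
$v$-component if its minimum is below $v$, and none otherwise.
Therefore, throughout the class,
\[
 r_v=\bigl|J_v\cap\{j:\min B_j<v\}\bigr|.
\]
The size of the second set is constant on the class. For $\rho$, this
set is an initial segment of $[m]$, which makes the intersection as
small as possible.

If $\pi\ne\rho$, then $\pi$ contains $3421$, so some low entry $v$ has a
smaller letter in a later block. By Lemma~\ref{lem:refill}(ii), a letter
above $v$ separates the two. Thus $r_v(\pi)\ge1>r_v(\rho)$.
\end{proof}

\begin{example}
The skeleton $4\,5\bullet6\,\bullet$ has thresholds $F_1=4$ and $F_2=5$.
With block minima $1$ and $2$, its class consists of
\[
 45\mathbf{23}6\mathbf1,\qquad 45\mathbf26\mathbf{13},\qquad
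 45\mathbf{13}6\mathbf2,\qquad 45\mathbf16\mathbf{23}.
\]
The first member is greedy and the last is sorted. The values of $\Lft$
are $0,1,1,2$.
\end{example}

\subsection{Proof of the letterwise inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi(\sigma)$ be the member of $\So$ equivalent to $\T(\sigma)$.
Lemmas~\ref{lem:sorted} and~\ref{lem:greedy} show that $\Phi$ is a
bijection. It preserves $\DT$ and $\AT$ by Lemmas~\ref{lem:T}
and~\ref{lem:invariants}. Finally, Lemmas~\ref{lem:T}
and~\ref{lem:extremal} give
$r_v(\sigma)=l_v(\T(\sigma))\le l_v(\Phi(\sigma))$.
\end{proof}

\section{Histories and the cases of equality}\label{sec:histories}

\subsection{Inserting the letters}

We use the encoding of Fran\c con and Viennot~\cite{FV}, whose connection
with the two vincular statistics is well known; see~\cite{CSZ}. The list
of $v$-components arises from the list of $(v-1)$-components by a step
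of one of four types:
\[
\begin{array}{c|l|c|c}
 \text{type}&\text{operation}&h_v-h_{v-1}&v\in\DT\\ \hline
 \mathsf N&\text{insert $v$ as a new component}&1&\text{no}\\
 \mathsf A&\text{append $v$ to a component}&0&\text{no}\\
 \mathsf D&\text{prepend $v$ to a component}&0&\text{yes}\\
 \mathsf P&\text{join two consecutive components by $v$}&-1&\text{yes}
\end{array}
\]
The place of the operation is recorded by the \emph{label} $r_v$.
Permutations of $[n]$ thus correspond bijectively to \emph{histories}:
sequences of $n$ types and labels with $h_0=0$, $h_n=1$, and
$0\le r_v\le h_v-1$ for $v\ge1$.

Fix one of the sets $\G$ and $\So$. Call a final segment of a list of
components \emph{allowed} if it satisfies the corresponding condition in
Lemma~\ref{lem:criterion}. Let $s_v$ be the length of the longest
allowed final segment of the list of $v$-components, with $s_0=0$.

\begin{lemma}[Succession rules]\label{lem:rules}
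A history belongs to the chosen set if and only if $r_v\le s_{v-1}$ for
all $v$. In that case $s_v$ is determined by $r=r_v$ and $s=s_{v-1}$ as
follows:
\[
\begin{array}{c|c|c|c}
 &\mathsf N&\mathsf A&\mathsf D,\ \mathsf P\\ \hline
 \G&r+1&\min(r+1,s)&r\\
 \So,\ r\ge1&r&r&r\\
 \So,\ r=0&s+1&s&0
\end{array}
\]
In particular, $r_v\le s_v\le s_{v-1}+1$.
\end{lemma}

\begin{proof}
The components to the right of $K_v$ are the last $r_v$ components of
the previous list. This gives the first assertion. After a step of type
$\mathsf D$ or $\mathsf P$, the word $K_v$ has a descent, so $s_v=r$.

Consider a step of type $\mathsf N$ or $\mathsf A$ in $\G$. Since $K_v$
contains the largest letter so far, no allowed segment extends to its
left. The segment beginning with $K_v$ is allowed for type $\mathsf N$.
For type $\mathsf A$, it is allowed exactly when it was allowed before
$v$ was appended, that is, when $r<s$.

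In $\So$, a segment is allowed when its concatenation is increasing. If
$r\ge1$, no final segment containing $K_v$ has this property. If $r=0$
and the type is $\mathsf N$ or $\mathsf A$, then $v$ is placed after all
earlier letters, which gives the last row.
\end{proof}

In a Dumont permutation, odd letters have type $\mathsf N$ or
$\mathsf A$ and even letters have type $\mathsf D$ or $\mathsf P$. The
number of components can therefore rise only at odd letters and fall
only at even ones. For length $2n$, this gives
\[
 h_v\le H_v:=1+\min\bigl(\lfloor(v-1)/2\rfloor,\ n-\lfloor v/2\rfloor\bigr).
\]
The sequence $(H_v)$ itself arises from a sequence of Dumont types, and
\begin{equation}\label{eq:max}
 \sum_{v=1}^{2n}(H_v-1)
 =\Bigl\lfloor\frac{n^2}4\Bigr\rfloor
  +\Bigl\lfloor\frac{(n-1)^2}4\Bigr\rfloor=\binom n2.
\end{equation}

\subsection{The range of strict inequality}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
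By Section~\ref{sec:normal}, the left side of \eqref{eq:BJ} minus the
right side is the number of equivalent pairs of Dumont permutations
$\pi\in\G$ and $\rho\in\So$ with
\begin{equation}\label{eq:straddle}
 \Lft\pi\le m<\Lft\rho.
\end{equation}
This proves \eqref{eq:BJ}.

Suppose that \eqref{eq:straddle} holds. Then $\pi\ne\rho$, so neither
permutation lies in $\G\cap\So$, by uniqueness of the normal forms. Each
therefore has a label at least $2$. In either history,
\begin{equation}\label{eq:odd}
 r_w\le s_{w-1}=r_{w-1}\qquad\text{for odd }w\ge3,
\end{equation}
so the first letter $v$ with $r_v\ge2$ is even. Since $H_v\ge h_v\ge3$,
we have $6\le v\le2n-4$, and hence $n\ge5$. Also
$2\le s_{v-1}\le r_{v-2}+1$, so the labels sum to at least $3$. Applied
to $\rho$, this and \eqref{eq:max} give $\Lft\rho\le\binom n2-3$.

Since $\pi$ reaches three components, at least two of its letters
$w\ge3$ have type $\mathsf N$. For each of them, \eqref{eq:odd} gives
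$r_w\le h_{w-1}-1=h_w-2$, so $l_w\ge1$. Hence $\Lft\pi\ge2$, and
$2\le m\le\binom n2-4$.

Conversely, let $n$ and $m$ be in the stated range. By
Lemma~\ref{lem:extremal}, it is enough to find a Dumont permutation
$\pi\in\G$ with $\Lft\pi=m$ and with a label equal to $2$. Take
$h_v=H_v$. These heights begin with $1,1,2,2,3,3$ and are at least $2$
for $3\le v\le2n-1$. By Lemma~\ref{lem:rules}, the labels
\[
 0,0,0,1,1,2,\underbrace{1,\ldots,1}_{t},0,\ldots,0
 \qquad(0\le t\le2n-7)
\]
define a member of $\G$, and its statistic is $\binom n2-4-t$. For
$n=5$, this gives $m=3,\ldots,6$, and the labels
$0,0,0,1,1,2,2,1,1,0$ give $m=2$. For $n\ge6$, it gives every required
$m\ge\binom{n-1}2-3$, since $n-2\le2n-7$. The smaller values follow by
induction on $n$: extending a complete history by steps $\mathsf A$ and
$\mathsf D$ with label $0$ does not change the statistic.
\end{proof}

\begin{example}
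For $n=5$, a history with a label $2$ has $h_v=H_v$. Its first six
labels are $0,0,0,1,1,2$ in $\G$ and $0,0,0,1,0,2$ in $\So$. In both
cases $r_7\in\{0,1,2\}$ and $(r_8,r_9)\in\{(0,0),(1,0),(1,1)\}$. Hence
\[
 \sum_k(a_{5,k}-b_{5,k})q^k=(q^2-q^3)(1+q+q^2)^2
 =q^2+q^3+q^4-q^5-q^6-q^7,
\]
in agreement with the signs tabulated in~\cite{BJ}.
\end{example}

\section{Quadrant walks and the limit laws}\label{sec:limit}

\subsection{One set of walks for both classes}

Let $Q=\mathbb Z_{\ge0}^2$. A \emph{move} is a tuple
$(\varepsilon,\eta,d,j)$ with $\varepsilon,\eta\in\{0,1\}$,
$j\in\mathbb Z_{\ge0}$, and $d\in\mathbb Z_{\ge0}\cup\{*\}$. It is
\emph{special} if $d=*$ and \emph{ordinary} otherwise. Its displacement
is
\[
 (\Delta x,\Delta y)=
 \begin{cases}
 (\varepsilon-\eta+d+j,\ -d-j),&\text{for an ordinary move},\\
 (j-\eta,\ \varepsilon-j),&\text{for a special move}.
 \end{cases}
\]
A \emph{walk} is a sequence of moves, with successive positions
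$W_i=(x_i,y_i)$. We put $\iota_i=1$ if move $i$ is special and
$\iota_i=0$ otherwise. A walk is \emph{legal} if no ordinary move with
$j=0$ ends on the line $y=0$.

\begin{proposition}\label{prop:walks}
Let $n\ge1$ and $N=n-1$. The Dumont permutations of length $2n$ in $\G$,
and likewise those in $\So$, are in bijection with the legal walks of
$N$ moves in $Q$ from the origin to itself. If $\pi\in\G$ and
$\rho\in\So$ correspond to a given walk, then
\begin{equation}\label{eq:areas}
 \Lft\pi=2\sum_{i=1}^N x_i+O(N),\qquad
 \Lft\rho=2\sum_{i=1}^N x_i+\sum_{i=1}^N\iota_i\,y_{i-1}+O(N),
\end{equation}
with absolute implied constants.
\end{proposition}

\begin{proof}
Put $W_i=(l_{2i+2},r_{2i+2})$. The steps for the letters $1$ and $2$ are
forced and give $W_0=(0,0)$. Suppose that the position after an even
letter is $(x,y)$. Then there are $x+y+1$ components and $s=y$.

Let $\varepsilon=1$ if the next odd letter has type $\mathsf N$, and let
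$\varepsilon=0$ if it has type $\mathsf A$. In either case its label can
be any of $0,\ldots,y$. We index these choices by $d$, and read the new
value of $s$ from Lemma~\ref{lem:rules}:
\[
\begin{array}{c|c|c|c}
 &\text{label in }\G&\text{label in }\So&\text{new value of }s\\ \hline
 0\le d\le y-1&y-d-1&y-d&y-d\\
 d=*&y&0&y+\varepsilon
\end{array}
\]
Let $\eta=1$ if the following even letter has type $\mathsf P$, and let
$\eta=0$ otherwise. Write its label as $s-j$, where $s$ is the new value
and $j\ge0$. The number of components changes by $\varepsilon-\eta$ over
the two steps, so the displacement is the one defined above. The bounds
$0\le r\le h-1$ at the even letter say that the new position lies in
$Q$. Given this, the restriction $d\le y-1$ excludes exactly the illegal
moves. The final condition $h_{2n}=1$ says that $W_N=(0,0)$.

The even letter of move $i$ has $l=x_i$. The odd letter has
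$l=x_{i-1}+y_{i-1}+\varepsilon-r$. By the table, this differs from
$x_{i-1}$ in $\G$, and from $x_{i-1}+\iota_iy_{i-1}$ in $\So$, by at
most $d+2$, where $*$ is counted as $0$. The sum of all the $d$'s is at
most $N$, because $y$ stays nonnegative and rises by at most one in each
move. This proves \eqref{eq:areas}.
\end{proof}

\subsection{A centered random walk}\label{sec:tilt}

For $t>0$ and $0<u<1$, give each move the weight
$t^{\Delta x+\Delta y}u^{-\Delta y}$. The total weight is
\[
 Z(t,u)=\Bigl(1+\frac1t\Bigr)
 \Bigl(\frac{1+t}{(1-u)^2}+\frac{1+t/u}{1-u}\Bigr)
 =\frac{(1+1/t)(2-u+t/u)}{(1-u)^2}.
\]
It exceeds each of $t$, $1/t$, $1/u$, and $1/(1-u)$, so it attains a
minimum. We fix $(t,u)$ at this minimum and divide the weights by $Z$.
The resulting random move has exponential tails, and its mean
displacement is zero because the gradient of $Z$ vanishes. The five
displacements $(0,0)$, $\pm(1,0)$, and $\pm(0,1)$ all occur among the
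special moves, so the covariance matrix $\Sigma$ is nonsingular.

Let $p\in(0,1)$ be the probability that the move is special. Solving
the critical-point equations gives
\[
 u=1-w,\qquad t=\frac{w(1+w)}2,\qquad
 p=\frac{w(u+t)}{t(1+t)}\approx0.624,
\]
where $w$ is the real root of $w^3+w^2+4w-4$. All walks of $N$ moves
from the origin to itself have the same probability $Z^{-N}$. Hence a
uniform walk in Proposition~\ref{prop:walks} is this random walk,
conditioned to stay in $Q$, to return to the origin at time $N$, and to
be legal.

A linear change of coordinates turns $\Sigma$ into the identity and the
quadrant into a wedge $0<\theta<\pi/\alpha$, where $\alpha>1$. Let $U$
be the function on the quadrant that equals
$\varrho^\alpha\sin(\alpha\theta)$ in the polar coordinates of this
wedge. For Brownian motion with covariance $\Sigma$, let $g_t$ be the
free density at time $t$, and let $b_t$ be the transition density of the
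motion killed on leaving the quadrant. The \emph{Brownian excursion}
$e=(e_1,e_2)$ is the continuous process on $[0,1]$ with $e(0)=e(1)=0$
whose density at times $0<t_1<\cdots<t_k<1$ is proportional to
\begin{equation}\label{eq:fdd}
 U(z_1)g_{t_1}(z_1)\prod_{i=1}^{k-1}b_{t_{i+1}-t_i}(z_i,z_{i+1})
 \ U(z_k)g_{1-t_k}(z_k).
\end{equation}

Write $q_N(z,z')$ for the probability that the random walk started at
$z$ stays in $Q$ and is at $z'$ after $N$ moves. The following results
hold for centered walks on $\mathbb Z^2$ with exponential tails for
which the five displacements above have positive probability. Part (i)
is due to Denisov and Wachtel~\cite{DW}, and parts (ii) and (iii) are
due to Duraj and Wachtel~\cite{DuW}. Those papers use open cones, to
which one passes by translating $Q$ by $(1,1)$.

\begin{theorem}[\cite{DW,DuW}]\label{thm:cones}
There are positive functions $V,V'$ on $Q$, harmonic for the killed walk
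and its time reversal respectively, with the following properties.
\begin{enumerate}
\item There is $\kappa>0$ such that
$q_N(z,z')\sim\kappa V(z)V'(z')N^{-\alpha-1}$ for all fixed $z,z'\in Q$.
Both $V(z)/U(z)$ and $V'(z)/U(z)$ tend to $1$ as $z\to\infty$ with its
direction bounded away from the axes.
\item If $\zeta_M$ has law $q_M(0,z)V(z)/V(0)$, then $\zeta_M/\sqrt M$
converges in distribution to a random point of the open quadrant. The
same holds for $\zeta'_M$ with law $q_M(z,0)V'(z)/V'(0)$.
\item For fixed $z,z'\in Q$, condition the walk from $z$ to stay in $Q$
and to reach $z'$ at time $N$. Then
$(W_{\lfloor Nt\rfloor}/\sqrt N)_{0\le t\le1}$ converges in distribution
to $e$ in the uniform topology.
\end{enumerate}
\end{theorem}

We must check that the additional condition of legality does not change
this limit.

\begin{lemma}\label{lem:legal}
Let $\PP_N$ be the law of the walk from the origin, conditioned to stay
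in $Q$ and to return at time $N$, and let $\mathcal L$ be the event that
it is legal. Then $\liminf_N\PP_N(\mathcal L)>0$, and under
$\PP_N(\,\cdot\mid\mathcal L)$ the rescaled walk converges to $e$.
\end{lemma}

\begin{proof}
Put $\mathbf j=(0,1)$. A walk is legal if it begins with the special
move of displacement $\mathbf j$, ends with the special move of
displacement $-\mathbf j$, and stays in $Q+\mathbf j$ in between. The
probability of this is a positive constant times
$q_{N-2}(0,0)/q_N(0,0)$. Theorem~\ref{thm:cones}(i) gives the first
assertion.

Let $\gamma$ and $\gamma'$ be walks of $M$ moves in $Q$, from $0$ to $z$
and from $z'$ to $0$ respectively, where $z,z'\in Q+\mathbf j$. Denote
their unconditioned probabilities by $\omega(\gamma)$ and
$\omega(\gamma')$. Let $E(\gamma,\gamma')$ be the event that the walk
begins with $\gamma$, ends with $\gamma'$, and stays in $Q+\mathbf j$ in
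between. These events are disjoint, and as $N\to\infty$,
\[
\begin{aligned}
 \PP_N\bigl(E(\gamma,\gamma')\bigr)
 &=\omega(\gamma)\omega(\gamma')
   \frac{q_{N-2M}(z-\mathbf j,z'-\mathbf j)}{q_N(0,0)}\\
 &\longrightarrow\omega(\gamma)\omega(\gamma')
   \frac{V(z-\mathbf j)V'(z'-\mathbf j)}{V(0)V'(0)}.
\end{aligned}
\]
With $V=V'=0$ outside $Q$, the sum of these limits over all
$\gamma,\gamma'$ is
\[
 \EE\Bigl[\frac{V(\zeta_M-\mathbf j)}{V(\zeta_M)}\Bigr]\,
 \EE\Bigl[\frac{V'(\zeta'_M-\mathbf j)}{V'(\zeta'_M)}\Bigr].
\]
By Theorem~\ref{thm:cones}(i) and (ii), both ratios tend to $1$ in
probability as $M\to\infty$. By Fatou's lemma, the product has lower
limit at least $1$. Thus, for any $\delta>0$, we can choose $M$ and
finitely many events $E(\gamma,\gamma')$ whose union has
$\PP_N$-probability at least $1-\delta$ for all large $N$.

Each chosen event is contained in $\mathcal L$ or disjoint from it,
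since its middle moves do not end on the line $y=0$. Conditionally on
each of them, the middle of the walk is a translate of a conditioned
walk as in Theorem~\ref{thm:cones}(iii), so the rescaled walk converges
to $e$. Hence, for every continuous functional $f$ of the rescaled walk
with $|f|\le1$,
\[
 \limsup_{N\to\infty}
 \bigl|\EE_N[f\,\mathbf1_{\mathcal L}]-\PP_N(\mathcal L)\,\EE f(e)\bigr|
 \le2\delta.
\]
Let $\delta\to0$ and divide by $\PP_N(\mathcal L)$.
\end{proof}

\subsection{Proof of the limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:T}, the variable $X_n$ has the law of $\Lft\pi$ for a
uniform Dumont permutation $\pi\in\G$. Its convergence therefore follows
from \eqref{eq:areas} and Lemma~\ref{lem:legal}. For $Y_n$, it remains
to show that
\begin{equation}\label{eq:lln}
 N^{-3/2}\sum_{i=1}^N(\iota_i-p)\,y_{i-1}\longrightarrow0
 \qquad\text{in probability}.
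\end{equation}
Without conditioning, Hoeffding's inequality shows that all partial sums
of the $\iota_i-p$ are at most $N^{2/3}$ in absolute value, except with
probability at most $2N\exp(-2N^{1/3})$. The event on which we condition
has probability of order $N^{-\alpha-1}$. So the same bound on the
partial sums holds for a uniform legal walk with probability tending to
one.

Divide time into $k$ intervals of nearly equal length, and let $\Omega$
be the largest oscillation of $y$ on one of them. When the bound on the
partial sums holds, the expression in \eqref{eq:lln} has absolute value
at most
\[
 \frac{\Omega}{\sqrt N}+2kN^{-1/3}\max_i\frac{y_i}{\sqrt N}.
\]
Let $N\to\infty$ and then $k\to\infty$. Since $e$ is continuous, this
proves \eqref{eq:lln}.

We turn to log-concavity. The Gaussian factors in \eqref{eq:fdd} are
log-concave. The killed kernel $b_t$ is jointly log-concave in its two
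arguments, because the quadrant is convex~\cite{BL}. Finally,
$U^{1/\alpha}=\varrho\,\phi(\theta)$ with
$\phi=(\sin\alpha\theta)^{1/\alpha}$, and
\[
 \phi+\phi''=(1-\alpha)\,\phi/\sin^2(\alpha\theta)\le0.
\]
Hence $U^{1/\alpha}$ is concave and $U$ is log-concave. The densities
\eqref{eq:fdd} are therefore log-concave. Log-concave laws are preserved
by linear maps and weak limits~\cite{Borell}, so approximating the two
integrals by Riemann sums completes the proof.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{The position of the switch}

\begin{proof}[Proof of Corollary~\ref{cor:switch}]
Let $X$ and $Y$ be the two integrals in Theorem~\ref{thm:limit}, taken
over the same excursion. Almost surely, $0<X<Y$. Put
\[
 \Delta(x)=\PP(X\le x)-\PP(Y\le x)=\PP(X\le x<Y).
\]
This function tends to $0$ at $0$ and at infinity, and its integral is
$\EE[Y-X]>0$. We can therefore choose $0<c<x<C$, all continuity points
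of both distribution functions, with
$\Delta(x)>\max(\Delta(c),\Delta(C))$. Let $d_n$ be the common size of
the two Dumont classes. By Theorem~\ref{thm:limit},
\[
\begin{aligned}
 \frac1{d_n}\sum_{cn^{3/2}<k\le xn^{3/2}}(a_{n,k}-b_{n,k})
 &\longrightarrow\Delta(x)-\Delta(c)>0,\\
 \frac1{d_n}\sum_{xn^{3/2}<k\le Cn^{3/2}}(a_{n,k}-b_{n,k})
 &\longrightarrow\Delta(C)-\Delta(x)<0.
\end{aligned}
\]
For large $n$, the first sum has a positive term and the second has a
negative term.
\end{proof}

\subsection{Companion inequalities}

Let $\rev$ denote reversal. The patterns $3412$ and $1243$ are also
Wilf-equivalent on Dumont permutations~\cite{ZZ}, and they satisfy
analogues of \eqref{eq:BJ}.

\begin{corollary}
We have $l_v(\sigma)\ge r_v(\Phi(\sigma))$ for all
$\sigma\in\Av_n(2143)$ and $v\in[n]$. The map
$\Psi=\rev\circ\Phi\circ\rev$ is a bijection from $\Av_n(3412)$ to
$\Av_n(1243)$ that preserves $\DT$ and $\AT$ and satisfies
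\[
 l_v(\sigma)\le r_v(\Psi(\sigma)),\qquad
 r_v(\sigma)\ge l_v(\Psi(\sigma)).
\]
In particular, for all $n,m\ge0$,
\[
 \#\{\sigma\in D_{2n}(3412):\Lft\sigma\le m\}
 \ \ge\
 \#\{\rho\in D_{2n}(1243):\Rgt\rho\le m\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:height}, the map $\Phi$ preserves $l_v+r_v$, so the first
inequality is equivalent to \eqref{eq:main}. Reversal interchanges $l_v$
with $r_v$ and $\DT$ with $\AT$, and it sends $2143$ to $3412$ and
$3421$ to $1243$. The remaining assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
E.~Babson and J.~West,
The permutations $123p_4\ldots p_m$ and $321p_4\ldots p_m$ are
Wilf-equivalent,
\emph{Graphs Combin.} \textbf{16} (2000), 373--380.

\bibitem{Borell}
C.~Borell,
Convex measures on locally convex spaces,
\emph{Ark. Mat.} \textbf{12} (1974), 239--252.

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb,
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
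including inequalities for log concave functions, and with an
application to the diffusion equation,
\emph{J. Funct. Anal.} \textbf{22} (1976), 366--389.

\bibitem{Burstein}
A.~Burstein,
Distribution of sets of descent tops and descent bottoms on restricted
permutations,
\emph{Discrete Math. Theor. Comput. Sci.} \textbf{26} (2025), no.~1,
Paper No.~8.

\bibitem{BJ}
A.~Burstein and O.~Jones,
Enumeration of Dumont permutations avoiding certain four-letter patterns,
\emph{Discrete Math. Theor. Comput. Sci.} \textbf{22} (2021), no.~2,
Paper No.~7.

\bibitem{CSZ}
R.~J. Clarke, E.~Steingr\'{\i}msson, and J.~Zeng,
New Euler--Mahonian statistics on permutations and words,
\emph{Adv. in Appl. Math.} \textbf{18} (1997), 237--270.

\bibitem{DW}
D.~Denisov and V.~Wachtel,
Random walks in cones,
\emph{Ann. Probab.} \textbf{43} (2015), 992--1044.

\bibitem{DLZ}
Y.~Dong, L.~L. Liu, and T.~Zhao,
Descent tops and pinnacles on 2143- and 3421-avoiding permutations,
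preprint (2026), arXiv:2610.01077.

\bibitem{Dumont}
D.~Dumont,
Interpr\'etations combinatoires des nombres de Genocchi,
\emph{Duke Math. J.} \textbf{41} (1974), 305--318.

\bibitem{DuW}
J.~Duraj and V.~Wachtel,
Invariance principles for random walks in cones,
\emph{Stochastic Process. Appl.} \textbf{130} (2020), 3920--3942.

\bibitem{FV}
J.~Fran\c con and G.~Viennot,
Permutations selon leurs pics, creux, doubles mont\'ees et double
descentes, nombres d'Euler et nombres de Genocchi,
\emph{Discrete Math.} \textbf{28} (1979), 21--35.

\bibitem{ZZ}
Z.-R. Zhang and H.~Zhao,
Two refined Wilf-equivalences for patterns of length 4 and a conjecture
on Dumont permutations of the first kind,
preprint (2026), arXiv:2610.30975.

\end{thebibliography}
\end{document}
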